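\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}\newcommand{\fz}{\mathfrak z}
\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbb D}\newcommand{\bK}{\mathbb K}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}
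\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SH}{SH}\DeclareMathOperator{\CH}{CH}

\begin{document}
\title[Inversion of the Radon transform]
{Inversion of the Radon transform on matrix domains and non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{43A85, 44A12, 53C35}
\keywords{Radon transform, totally geodesic submanifolds, symmetric domains,
invariant differential operators, G\aa{}rding--Gindikin distributions}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of non-compact type, $y_0$ any
complete totally geodesic submanifold, and $\cR$ the Radon transform over the
$G$-translates of $y_0$. We prove that $\cR$ is injective on $C_0^\infty(X)$ if
and only if some normal vector of $y_0$ spans a negatively curved plane with
every non-zero tangent vector at the same point. In that case we invert
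$\cR^t\cR$ on the $L^p$-functions in its domain, $1\le p\le2$. Otherwise $\cR$
vanishes on the image of a non-zero invariant differential operator. For the
matrix balls $y_0\subset X$ in $M_{r'-r,r}(\bK)\subset M_{n-r,r}(\bK)$ the
condition reads $r+r'\le n$. In this whole range we give explicit inversion
formulas, valid on every $L^p$-space on which $\cR$ exists, and we show that
$\cR^t\cR$ has a differential inverse exactly when $(r'-r)\dim_\bR\bK$ is even.
This extends a theorem of G.~Zhang and solves the inversion problem left open
in his paper.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of non-compact type and $y_0$ a
complete totally geodesic submanifold. The Radon transform $\cR f$ integrates
$f$ over the members of the family $Y=G\cdot y_0$, and the dual transform
$\cR^t$ averages over the members through a given point. In this paper we
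determine when $f$ can be recovered from $\cR f$, and how.

The model case is that of matrices over $\bK=\bR,\bC,\mathbb H$. Put
$a=\dim_\bR\bK$ and let $1\le r<r'<n$. For the compact Grassmannians of $r$-planes
and $r'$-planes in $\bK^n$ the transform is injective when $r+r'\le n$. It is
then inverted by fractional integrals on a symmetric cone \cite{GR,Z2}, and by
an invariant differential operator if $a(r'-r)$ is even \cite{Gr,SZ}. The
non-compact analogue has for $X$ the unit ball of $(n-r)\times r$ matrices and
for $y_0$ the ball of $(r'-r)\times r$ matrices. For $r=1$ see
\cite{He1,Ro,Ru,Z1}. For general $r$, Zhang \cite[Theorem 5.1]{Z1} found an
invariant differential operator $\cM$ with
\[
\cR^t\cR\,\cM f=cf,\qquad f\in C_0^\infty(X),\quad c\ne0,
\]
assuming that $r+r'\le n$, that $2r\le r'$ and that $a(r'-r)$ is even. He left
the inversion of $\cR$ in higher rank as an open problem
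\cite[Remark 5.4]{Z1}.

For other spaces of higher rank, Helgason and Rouvi\`ere inverted the X-ray
transform; see \cite{He3}. When $Y$ is a semisimple symmetric space, Ishikawa
\cite{I1,I2} proved injectivity and support theorems, and a projection slice
theorem relating $\cR$ to the Fourier transform on $Y$. We claim no novelty for
injectivity on test functions in that setting, which includes the matrix
domains. For a general $y_0$ the space $Y$ is not symmetric, and we know of no
earlier criterion for injectivity.

In the present paper no assumption is made on $y_0$. Let
$\fg=\fk+\fp$ be the Cartan decomposition at a point $o\in y_0$, let
$\fs\subset\fp$ be the tangent space of $y_0$ and $\fs^\perp\subset\fp$ the normal
space. Our main result, Theorem \ref{main}, says that $\cR$ is injective if and
only if
\begin{equation}\label{C}
\text{there is $Z\in\fs^\perp$ such that $[Z,V]\ne0$ for all
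$V\in\fs\setminus\{0\}$.}
\end{equation}
Geometrically, all the planes $Z\wedge V$ have strictly negative curvature.
Under this condition there are an invariant differential operator $D$ and a
non-zero real analytic function $\sigma$ such that
\[
\cF(D\,\cR^t\cR f)=\sigma\,\cF f,
\]
where $\cF$ is the Helgason Fourier transform. After smoothing, this holds for
all $L^p$-functions in the domain of $\cR$, $1\le p\le2$, and it inverts $\cR$.
The operator $D$ is needed because the kernel of $\cR^t\cR$ is in general too
large at infinity to have a spherical transform. If \eqref{C} fails, then
$\cR D_0=0$ for some invariant differential operator $D_0\neq0$.

For matrix domains \eqref{C} means $r+r'\le n$, and we obtain more. If
$a(r'-r)$ is even, then
\[
\cM\,\cR^t\cR f=cf
\]
on the whole domain of $\cR$, without the hypothesis $2r\le r'$ (Theorem
\ref{even}). Here $\cM$ is Zhang's operator; its symbol is, up to sign, that of
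the Capelli operator of Sahi and Zhang \cite{SZ}. The passage from a right to a
left inverse is short, since $\cR^t\cR$ does commute with invariant
differential operators, contrary to the expectation in \cite{Z1}. If $a(r'-r)$
is odd we give a fractional inversion formula and prove that no local one
exists (Theorem \ref{odd}). Both formulas hold on $L^p(X)$ for
$1\le p<(an-2)/(ar'-2)$, and this range is sharp. For general $y_0$ we do not
settle the case $p>2$; see Remark \ref{open}.

Several ideas are borrowed. Lemma \ref{ode} is a variant for $G/K$ of the
relations of Harish-Chandra and Casselman--Osborne \cite{CO}. Regularizing a
period by cutting it into cones is familiar from automorphic forms
\cite{JLR,Zy}. The last step in Section 4 is in the spirit of Kempf and Ness
\cite{KN}. In Section 6 we use the Bernstein--Sato formula of \cite{Z1}, the
projective model as in \cite{BCK}, and the method of fractional integrals of
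\cite{GR,OR,Z2}, whose use here was suggested in \cite{Z1}.

\section{Totally geodesic submanifolds and Radon transform}

This section fixes the notation. The standard facts quoted are in
\cite{He1,He2}.

\subsection{The symmetric space $X$}
Let $G$ be the identity component of the isometry group of $X$. It is a subgroup
of $G_\bC=\operatorname{Int}(\fg_\bC)$. Let $K$ be the stabilizer of $o$ and
$\theta$ the Cartan involution. Functions on $X$ are viewed as right
$K$-invariant functions on $G$, and $*$ is convolution on $G$. Fix a maximal
abelian subspace $\fa\subset\fp$, with Weyl group $W$, and identify $\fa^*$ with
$\fa$. A choice of positive roots determines $\fn$, $\bar\fn=\theta\fn$, the
half sum $\rho$, and the Iwasawa decomposition
$g\in\kappa(g)\exp(A(g))\exp\fn$ with $\kappa(g)\in K$, $A(g)\in\fa$.

Each $D$ in the algebra $\bD(X)$ of invariant differential operators is
represented by an element of $U(\fg)^K$. The projection of this element to
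$U(\fa)$ along $\bar\fn U(\fg)+U(\fg)\fk$ is a polynomial on $\fa_\bC^*$, which we
write as $\mu\mapsto\gamma_D(\mu+\rho)$. The Harish-Chandra map
$D\mapsto\gamma_D$ is an isomorphism onto the $W$-invariant polynomials. In
particular $\bD(X)$ is an integral domain.

The spherical functions $\varphi_\lambda$ are indexed so that
$D\varphi_\lambda=\gamma_D(\lambda)\varphi_\lambda$. They are bounded by $1$ when
$\operatorname{Re}\lambda$ is in the convex hull of $W\rho$. So for a $K$-invariant
$h\in L^1(X)$ the transform $\hat h(\lambda)=\int_Xh\,\varphi_{-\lambda}$ is
holomorphic near $i\fa^*$. The Helgason Fourier transform $\cF$ is a unitary map
of $L^2(X)$ onto an $L^2$-space on $i\fa^*_+\times K/Z_K(\fa)$, with measure
absolutely continuous in $\lambda$, and $\cF(f*h)=\hat h\,\cF f$. Finally,
convolution of $K$-bi-invariant measures is commutative, so that
\begin{equation}\label{gelfand}
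\int_Kh(gkg')\,dk=\int_Kh(g'kg)\,dk,\qquad h\in C_0^\infty(X)^K .
\end{equation}

\subsection{The space $Y$ and the curvature condition}
Write $y_0=\exp(\fs)\cdot o$, where $\fs\ne0$ is a Lie triple system. The
stabilizer $H=\exp(\fs)(H\cap K)$ of $y_0$ is closed and $\theta$-stable, hence
unimodular, and $Y=G/H$.

\begin{lemma}\label{sard}
Condition \eqref{C} holds if and only if $\Ad(K)\fs^\perp$ has an interior point
in $\fp$.
\end{lemma}

\begin{proof}
The differential of $(k,Z)\mapsto\Ad(k)Z$ on $K\times\fs^\perp$ has image
$\Ad(k)([\fk,Z]+\fs^\perp)$. The orthogonal complement of $[\fk,Z]+\fs^\perp$ in
$\fp$ is $\{V\in\fs:[Z,V]=0\}$. Thus \eqref{C} says that the map is a submersion
somewhere. Now apply Sard's theorem.
\end{proof}

\subsection{Radon transform}
With the Riemannian measure on $y\in Y$, put
\[
\cR f(y)=\int_yf,\qquad \cR^t\phi(g\cdot o)=\int_K\phi(gky_0)\,dk,\qquad
T=\cR^t\cR .
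\]
The invariant measure on $Y$ is normalized so that
\begin{equation}\label{dual}
\int_Y(\cR f)\,\phi=\int_Xf\,\cR^t\phi\qquad(f,\phi\ge0).
\end{equation}
The \emph{domain} of $\cR$ is
\[
\cD=\{f\in L^1_{\rm loc}(X):\ \cR|f|\in L^1_{\rm loc}(Y)\}.
\]
Taking $\phi=1$ in \eqref{dual} shows that $L^1(X)\subset\cD$.

\begin{lemma}\label{comm}
The operator $T$ commutes with $\bD(X)$ on $C_0^\infty(X)$. If $f\in\cD$, then
$Tf\in L^1_{\rm loc}(X)$, and for $\chi\in C_0^\infty(X)$,
$h\in C_0^\infty(X)^K$ and $D\in\bD(X)$,
\[
\int_X(Tf)\chi=\int_Xf\,T\chi,\qquad (DTf)*h=f*(TDh).
\]
\end{lemma}

\begin{proof}
The function $\cR|\chi|$ is continuous with compact support. By \eqref{dual},
both $\int|\chi|\,T|f|$ and $\int|f|\,T|\chi|$ equal the finite number
$\int_Y\cR|f|\,\cR|\chi|$. This gives the local integrability and the first
identity.

Next, $Tf(g)=\int_K\int_{y_0}f(gkx)\,dx\,dk$. So $T$ is right convolution by a
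positive $K$-bi-invariant Radon measure $\nu$. Likewise $D$ is right
convolution by a $K$-bi-invariant distribution supported on $K$. These commute
with each other and with $h$. Therefore
\[
(DTf)*h=(f*\nu)*Dh=f*(Dh*\nu)=f*(TDh),
\]
where Fubini's theorem applies because $T|f|*|Dh|$ is finite.
\end{proof}

\section{Regularization of the operator $\cR^t\cR$}

We show that a suitable invariant differential operator makes the kernel of
$T$ integrable at infinity. Condition \eqref{C} is not used in this section.

\subsection{The operators $Q_V(z)$}
For $V\in\fa$ define a polynomial $Q_V(z)=\sum_jz^jD_j$ with coefficients in
$\bD(X)$ by
\begin{equation}\label{Q}
\gamma_{Q_V(z)}(\lambda)=\prod_{w\in W}\big(z-(w\lambda-\rho)(V)\big).
\end{equation}
If $V\ne0$, then $Q_V(z)\ne0$ for every $z\in\bC$.

For $u\in U(\fg)$ let $L_u$ be the right invariant differential operator on $G$
that agrees with $u$ at the identity. It acts on $C^\infty(X)$ and commutes with
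$\bD(X)$.

\begin{lemma}\label{ode}
Let $V$ be in the closed positive chamber. There are finitely many
$u_i\in U(\fg)$, and sums $\beta_i$ of positive roots with $\beta_i(V)>0$, such
that for all $f\in C^\infty(X)$ and $t\in\fa$,
\[
\sum_j\partial_V^j\big[(D_jf)(\exp t)\big]
=\sum_ie^{-\beta_i(t)}(L_{u_i}f)(\exp t).
\]
\end{lemma}

\begin{proof}
Represent $D_j$ in $U(\fg)^K$ and put $E=\sum_jV^jD_j\in U(\fg)$. The left side
is the value at $\exp t$ of $Ef$, with $E$ acting as a left invariant operator.
The projection of $E$ to $U(\fa)$ along $\bar\fn U(\fg)+U(\fg)\fk$ is
\[
\mu\mapsto\prod_{w}\big(\mu(V)-(w(\mu+\rho)-\rho)(V)\big),
\]
which vanishes because of the factor $w=1$.

Let $G_V$ be the centralizer of $V$, with Lie algebra $\fl$, and let
$\bar\fn_V=\sum_{\alpha(V)>0}\fg_{-\alpha}$. The Poincar\'e--Birkhoff--Witt theorem
gives a $K\cap G_V$-equivariant isomorphism
\[
U(\fg)/\big(\bar\fn_VU(\fg)+U(\fg)\fk\big)\cong U(\fl)/U(\fl)(\fk\cap\fl).
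\]
The class of $E$ is $K\cap G_V$-invariant, so it is an invariant differential
operator on $G_V/(K\cap G_V)$. Its projection to $U(\fa)$ is zero. The
Harish-Chandra map of $G_V/(K\cap G_V)$ is injective, so the class is zero.

Thus, modulo $U(\fg)\fk$, we have $E=\sum u_i$, where
$u_i\in\bar\fn_VU(\bar\fn+\fa)$ has $\fa$-weight $-\beta_i$ with $\beta_i$ as
stated. At $g=\exp t$ the left invariant operator $u_i$ coincides with
$L_{\Ad(g)u_i}=e^{-\beta_i(t)}L_{u_i}$.
\end{proof}

\subsection{Integration by parts on cones}
Choose $\fa$ to contain a maximal abelian subspace $\fb$ of $\fs$. In polar
coordinates on $y_0$,
\[
\int_{y_0}f=\int_\fb f(\exp t)J(t)\,dt,\qquad f\in C_0^\infty(X)^K,
\]
where $J$ is a constant times a product of factors $|\sinh\alpha(t)|$, with
$\alpha$ roots of $\fg$. Triangulate $\fb$ into finitely many simplicial cones
with vertex $0$, on each of which no root changes sign. Each cone lies in a
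closed Weyl chamber of $\fa$, and on each cone $J$ is a linear combination of
real exponentials.

Let $C$ be one of these cones or a face of one, with edge vectors
$V_1,\dots,V_e$, $e\ge0$. For $\eta\in\fa^*$ and $u\in U(\fg)$ put
\[
I_{C,\eta,u}(f)=\int_{\bR_+^e}e^{\eta(t)}(L_uf)(\exp t)\,dt_1\cdots dt_e,
\qquad t=\sum t_iV_i .
\]
We call $I_{C,\eta,u}$ \emph{convergent} if $\eta(V_i)<0$ for all $i$.

\begin{theorem}\label{reg}
There are a non-zero $D\in\bD(X)$ and a finite sum
$\Lambda=\sum_iI_i\circ D_i'$, with $I_i$ convergent and $D_i'\in\bD(X)$, such
that
\begin{equation}\label{Lambda}
\int_{y_0}Df=\Lambda(f),\qquad f\in C_0^\infty(X)^K .
\end{equation}
The function $\sigma(\lambda)=\Lambda(\varphi_\lambda)$ is well defined and real
analytic on $i\fa^*$. For every $h\in C_0^\infty(X)^K$,
\[
TDh\in L^1(X)\cap L^\infty(X),\qquad \widehat{TDh}=\sigma\,\hat h .
\]
\end{theorem}

\begin{proof}
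The linear functionals on $C_0^\infty(X)$ form a $\bD(X)$-module under
composition. Let $\mathcal G$ be the submodule generated by the convergent
functionals, and let $\mathcal T$ consist of all $I$ with
$I\circ D\in\mathcal G$ for some $D\ne0$. Since $\bD(X)$ is an integral domain,
$\mathcal T$ is a submodule, and $I\circ D\in\mathcal T$ with $D\ne0$ implies
$I\in\mathcal T$. For \eqref{Lambda} it suffices to show that every
$I_{C,\eta,u}$ lies in $\mathcal T$.

Let $\epsilon$ be the least non-zero value of $|\alpha(V)|$, over all roots
$\alpha$ and all edge vectors $V$. We use induction on $e$ and, for fixed $C$,
on the integer
\[
N(\eta)=\sum_{i=1}^e\max\big(0,\lfloor\eta(V_i)/\epsilon\rfloor+1\big).
\]
If $N(\eta)=0$, in particular if $e=0$, the functional is convergent. Otherwise
$\eta(V)\ge0$ for some edge vector $V$ of $C$. Let $C'$ be the face spanned by the
other edges, and choose the positive roots to be non-negative on $C$.

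Apply Lemma \ref{ode} to $L_uf$, multiply by $e^{\eta(t)}$ and integrate over
$C$. Integration by parts along $V$ replaces $\partial_V$ by $-\eta(V)$ and
produces boundary terms on $C'$. The result has the form
\[
I_{C,\eta,u}\circ Q_V(-\eta(V))
=\sum_iI_{C,\eta-\beta_i,u_i'}+\sum_jI_{C',\eta,u_j''}\circ D_j .
\]
Since $\beta_i\ge0$ on $C$ and $\beta_i(V)\ge\epsilon$, we have
$N(\eta-\beta_i)<N(\eta)$. By induction the right side lies in $\mathcal T$. As
$Q_V(-\eta(V))\ne0$, so does $I_{C,\eta,u}$. This proves \eqref{Lambda}.

Now let $h\in C_0^\infty(X)^K$ and $g\in G$. Put $f_g(x)=\int_Kh(gkx)\,dk$, an
element of $C_0^\infty(X)^K$. Then $TDh(g)=\int_{y_0}Df_g=\Lambda(f_g)$. By
\eqref{gelfand},
\[
L_uD'f_g(x)=\int_K(L_uD'h)(xkg)\,dk,\qquad x\in G,\ D'\in\bD(X).
\]
Thus $TDh(g)$ is a finite sum of terms
\begin{equation}\label{term}
\int_Ce^{\eta(t)}\int_K(L_uD'h)(\exp(t)\,kg)\,dk\,dt
\end{equation}
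with $e^\eta$ integrable on $C$. By the invariance of Haar measure, the $L^1$-
and $L^\infty$-norms of \eqref{term} as a function of $g$ are at most
$\int_Ce^\eta$ times those of $L_uD'h$.

For $\lambda\in i\fa^*$ we have
$\int_Gh(xg)\varphi_{-\lambda}(g)\,dg=\hat h(\lambda)\varphi_\lambda(x)$, and the
same with $D'h$ in place of $h$. Applying $L_u$ shows that
$L_u\varphi_\lambda$ is bounded, so $\Lambda(\varphi_\lambda)$ converges. By
Fubini's theorem the spherical transform of \eqref{term} is
$\hat h(\lambda)I_{C,\eta,u}(D'\varphi_\lambda)$. Hence
$\widehat{TDh}=\sigma\hat h$. Both transforms are holomorphic near $i\fa^*$, and
$\hat h$ can be chosen non-zero at any given point. So $\sigma$ is real
analytic.
\end{proof}

The proof is constructive. The operator $D$ is a product of operators $Q_V(z)$,
and by \eqref{Lambda} the quotient $\sigma/\gamma_D$ is a regularized value of the
possibly divergent integral $\int_{y_0}\varphi_\lambda$.

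\section{Invariant differential operators annihilated by $\cR$}

\subsection{Finite functions on $X$}
The algebra $\fs+[\fs,\fs]$ is $\theta$-stable, hence equal to $\fh'\oplus\fz$ with
$\fh'$ semisimple and $\fz\subset\fs$ central. Let $H'_\bC\subset G_\bC$ be the
connected algebraic subgroup with Lie algebra $\fh'_\bC$, and put
$H'=G\cap H'_\bC$. This group is $\theta$-stable, centralizes $\fz$, and equals
$\exp(\fh'\cap\fp)(H'\cap K)$. So $B=H'\exp\fz$ is a group acting transitively on
$y_0$. We treat $\fz$ separately because $B$ need not be algebraic.

Let $\cP$ be the algebra of $G$-finite smooth functions on $X$. By the
Cartan--Helgason theorem \cite[Chapter V, \S4]{He1}, $\cP=\bigoplus_\mu\cP_\mu$,
where $\cP_\mu$ consists of the functions
\[
g\mapsto\langle\pi_\mu(g)v_K,v\rangle .
\]
Here $\pi_\mu$ runs over the irreducible finite-dimensional representations with
a $K$-fixed vector $v_K\ne0$, and $\mu\in\fa^*$ is the highest weight. The inner
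product makes $\pi_\mu(K)$ unitary and $\pi_\mu(\fp)$ self-adjoint. Each
$D\in\bD(X)$ acts on $\cP_\mu$ by the scalar $\gamma_D(\mu+\rho)$.

Let $\Gamma\subset\fa^*\times\fz^*$ be the set of pairs $(\mu,\chi)$ for which some
non-zero $H'$-invariant $F\in\cP_\mu$ satisfies
\[
F(\exp(Z)x)=e^{\chi(Z)}F(x),\qquad Z\in\fz .
\]
These functions span $\cP^{H'}$.

\begin{lemma}\label{sep}
The algebra $\cP^{H'}$ separates the $H'$-orbits in $X$.
\end{lemma}

\begin{proof}
Since $H'_\bC$ is reductive, the variety $G_\bC/H'_\bC$ is affine. The real and
imaginary parts of its regular functions are $G$-finite, and they separate the
points of $G/H'$. By the Stone--Weierstrass theorem and averaging over $K$, the
$K$-invariant $G$-finite functions on $G/H'$ separate the $K$-orbits. Replace $g$
by $g^{-1}$.
\end{proof}

\subsection{The dichotomy}
\begin{proposition}\label{dich}
There is a non-zero $D\in\bD(X)$ with $\cR D=0$ on $C_0^\infty(X)$ if and only if
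\eqref{C} fails.
\end{proposition}

\begin{proof}
Suppose first that \eqref{C} holds, and let $D\neq0$ have order $N$. Its
principal symbol at $o$ is a non-zero $K$-invariant polynomial on $\fp$. By Lemma
\ref{sard} it is non-zero at some $Z\in\fs^\perp$. Let $\ell$ be a smooth function
that vanishes on $y_0$ and has gradient $Z$ at $o$. For $\psi\in C_0^\infty(X)$, the
restriction of $D(\ell^N\psi)$ to $y_0$ is $\psi$ times a fixed continuous function
that is non-zero at $o$. So $\cR D(\ell^N\psi)(y_0)\ne0$ for a suitable $\psi$.

For the converse we prove two statements: if $\Gamma$ does not span
$\fa^*\times\fz^*$ then $D$ exists, and if it does then \eqref{C} holds.

\emph{Case 1: $\Gamma$ does not span.} There is a non-zero pair
$(V,Z)\in\fa\times\fz$ with $\mu(V)=\chi(Z)$ on $\Gamma$. If $V=0$, the vector field
$L_Z$ annihilates $\cP^{H'}$. By Lemma \ref{sep}, $\exp(Z)\cdot o$ then lies in
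$H'\cdot o=\exp(\fh'\cap\fp)\cdot o$, so $Z=0$. Hence $V\ne0$.

With $Q_V(z)=\sum z^jD_j$, put $E=\sum_jL_Z^jD_j$. On a function of type
$(\mu,\chi)$ this operator acts by $\gamma_{Q_V(\chi(Z))}(\mu+\rho)$, which is zero
by \eqref{Q}. So $E$ annihilates $\cP^{H'}$. If $E^t$ is the transpose and
$f\in C_0^\infty(X)$, then
\begin{equation}\label{orth}
\int_X(E^tf)\,F=0
\end{equation}
for all $F\in\cP^{H'}$. By Lemma \ref{sep} and the Stone--Weierstrass theorem,
applied on the compact image of $\operatorname{supp}f$ in $H'\backslash X$,
\eqref{orth} holds for every continuous $H'$-invariant $F$.

Choose smooth functions $F_\epsilon$ of the squared distance to $y_0$ that
converge weakly to the Riemannian measure of $y_0$. They are $B$-invariant, so
$EF_\epsilon=D_0F_\epsilon$, where $D_0=Q_V(0)\ne0$. Thus
$\int_X(D_0^tf)F_\epsilon=0$, and in the limit $\int_{y_0}D_0^tf=0$. By invariance
$\cR D_0^t=0$.

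\emph{Case 2: $\Gamma$ spans.} The geodesic symmetry at $o$ permutes the spaces
$\cP_\mu$, preserves $H'$-invariance and changes $\chi$ into $-\chi$. So along with
$(\mu,\chi)$, the set $\Gamma$ contains a pair $(\mu^*,-\chi)$. Choose a basis of
$\fa^*\times\fz^*$ in $\Gamma$, adjoin these companions, and call the resulting
pairs $(\mu_i,\chi_i)$. Their sum is an interior point of the convex cone they
generate, and its second component is zero. Consequently the set
\[
O=\Big\{\sum s_i\mu_i:\ s_i\ge0,\ \sum s_i\chi_i=0\Big\}
\]
has an interior point in $\fa^*$. We show that $O\subset\Ad(K)\fs^\perp$. Then
$\Ad(K)\fs^\perp$ has an interior point in $\fp$, and Lemma \ref{sard} gives
\eqref{C}.

In the space of $\pi_{\mu_i}$ let $w_i$ be a unit highest weight vector, and let
$v_i$ be a unit $H'$-fixed vector of $\fz$-weight $\chi_i$. Put
$\phi_i(g)=|\langle\pi_{\mu_i}(g)w_i,v_i\rangle|$. Then
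\[
\phi_i(g)\le e^{\mu_i(A(g))},\qquad
\phi_i(b'\exp(Z)g)=e^{\chi_i(Z)}\phi_i(g)\quad(b'\in H',\ Z\in\fz).
\]
The vectors $\pi_{\mu_i}(K)w_i$ span the representation, so $\phi_i^2$ is a
non-zero analytic function on the connected group $K$. Fix $k\in K$ with
$\phi_i(k)\ne0$ for all $i$. For $\mu=\sum s_i\mu_i\in O$ and $b\in B$,
\[
\Psi(b):=\mu(A(bk))\ge\sum s_i\log\phi_i(bk)=\sum s_i\log\phi_i(k).
\]
So $\Psi$ is bounded below on $B$. A right invariant Riemannian metric on $B$ is
complete, so there is a sequence $b_j$ along which the gradient of $\Psi$ tends
to zero. For $V\in\fs$ the Iwasawa decomposition gives
\[
\frac d{d\tau}\Big|_{\tau=0}\Psi(\exp(\tau V)b)
=\langle V,\Ad(\kappa(bk))\mu\rangle .
\]
If $k_0$ is a limit point of $\kappa(b_jk)$, then $\Ad(k_0)\mu\in\fs^\perp$, as
required.
\end{proof}

\section{Left inverse of $\cR$ on general symmetric spaces}

Let $D$ and $\sigma$ be as in Theorem \ref{reg}. Let $h_j\in C_0^\infty(X)^K$ be
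non-negative functions of integral one whose supports shrink to $o$.

\begin{theorem}\label{main}
Let $y_0$ be any complete totally geodesic submanifold of positive dimension in
a Riemannian symmetric space $X$ of non-compact type. The following are
equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{C} holds.
\item[(b)] $\cR$ is injective on $C_0^\infty(X)$.
\item[(c)] $\cR^t\cR$ is injective on $\cD\cap L^p(X)$ for every $1\le p\le2$, in
particular on $L^1(X)$.
\end{enumerate}
If they hold, then $\sigma\ne0$ almost everywhere, and for $f\in\cD\cap L^p(X)$,
$1\le p\le2$,
\begin{equation}\label{inv}
f=\lim_{j\to\infty}\cF^{-1}\Big(\frac1\sigma\,
\cF\big[(D\,\cR^t\cR f)*h_j\big]\Big)\qquad\text{in }L^p(X).
\end{equation}
If they fail, the kernel of $\cR$ contains the image of $C_0^\infty(X)$ under a
non-zero invariant differential operator, and so is infinite-dimensional.
\end{theorem}

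\begin{proof}
A non-zero element of $\bD(X)$ is injective on $C_0^\infty(X)$, as one sees by
applying $\cF$. So Proposition \ref{dich} proves that (b) implies (a), and it
gives the last assertion. Clearly (c) implies (b). It remains to derive
\eqref{inv} from (a).

By Proposition \ref{dich} there is $f_0\in C_0^\infty(X)$ with $\cR Df_0\ne0$. By
\eqref{dual},
\[
\int_X(TDf_0)\,\overline{Df_0}=\int_Y|\cR Df_0|^2>0 .
\]
So $DTf_0=TDf_0\ne0$, and by Lemma \ref{comm},
$f_0*(TDh_j)=(DTf_0)*h_j\ne0$ for large $j$. Thus $TDh_j\ne0$. Its spherical
transform is $\sigma\hat h_j$, so $\sigma$ is not identically zero. Being real
analytic, it is non-zero almost everywhere.

Let $f\in\cD\cap L^p(X)$ and $\psi_j=TDh_j$. Lemma \ref{comm} gives
$(DTf)*h_j=f*\psi_j$. Since $\psi_j,h_j\in L^1\cap L^\infty$ and $p\le2$, Young's
inequality shows that $f*\psi_j$ and $f*h_j$ are in $L^2(X)$. Apply $\cF$ to the
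identity $(f*\psi_j)*h_j=(f*h_j)*\psi_j$ and cancel $\hat h_j$, which is non-zero
almost everywhere. We obtain
\[
\cF\big[(DTf)*h_j\big]=\sigma\,\cF(f*h_j).
\]
So the $j$-th term in \eqref{inv} is $f*h_j$, and this tends to $f$ in $L^p$.
\end{proof}

\begin{example}
(i) If $\fs^\perp$ is also a Lie triple system, Lemma \ref{sard} shows that
\eqref{C} holds exactly when $\fs^\perp$ contains a maximal abelian subspace of
$\fp$.

(ii) Every flat satisfies \eqref{C}. If $\fs\subset\fa$, take
$Z_0=\sum_\alpha(E_\alpha-\theta E_\alpha)$, where $0\ne E_\alpha\in\fg_\alpha$ and
$\alpha$ runs over the simple roots. So the translates of one geodesic, or of one
flat of any dimension, determine every $f\in L^1(X)$.

(iii) The diagonal in $X^N$, $N\ge2$, satisfies \eqref{C} if and only if $N\ge3$.
For $N=2$ the normal vector $(Z,-Z)$ commutes with $(Z,Z)$. For $N\ge3$ take
$(Z_0,Z_1,-Z_0-Z_1,0,\dots,0)$ with $Z_1\in\fa$ regular.
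\end{example}

\section{The case of matrix domains}

\subsection{The domain $X$ and the spaces $L^p$}
Let $1\le r<r'<n$ and put
\[
m=n-r',\qquad d=r'-r,\qquad q=m+d=n-r.
\]
Write $M_{i,j}$ for the $i\times j$ matrices over $\bK$, and $\Delta(s)$ for the
product of the eigenvalues of a Hermitian $r\times r$ matrix $s$. Let
\[
X=\{x\in M_{q,r}:x^*x<1\},\qquad
y_t=\Big\{\tbinom tw\in X:\ w\in M_{d,r}\Big\},
\]
where $t\in M_{m,r}$, $t^*t<1$. We now take $G=U(q,r;\bK)$ and
$K=U(q;\bK)\times U(r;\bK)$. Passing to the identity component modulo the center
changes neither $Y$ nor the transforms. The metric at $o=0$ is
$\operatorname{Re}\tr x^*x$.

The bracket of $\binom z0\in\fs^\perp$ and $\binom0w\in\fs$ vanishes exactly when
$zw^*=0$. So \eqref{C} asks for some $z\in M_{m,r}$ of rank $r$. By Theorem
\ref{main}, \emph{$\cR$ is injective on $C_0^\infty(X)$ if and only if $m\ge r$, that
is, $r+r'\le n$.} We assume this from now on; then $q>r$.

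Put
\[
\CH(x)=\Delta(1-x^*x)^{-1/2},\qquad \SH(x)=\Delta(x^*x)^{1/2}\CH(x).
\]
For fixed $g\in G$ the ratio $\CH(gx)/\CH(x)$ is bounded above and below. In
terms of Lebesgue measure, the Riemannian measures of $X$ and $y_0$ are
$d\mu=\CH^{an}dx$ and $\CH^{ar'}dw$.

The transvection $g_t$ taking $o$ to $\binom t0$ sends $\binom0w$ to
$\binom t{w(1-t^*t)^{1/2}}$, and $\CH$ has the value $\CH(t)\CH(w)$ at the latter
point. So $y_t=g_ty_0$, and a linear change of the variable $w$ gives
\begin{equation}\label{klein}
\cR f(ky_t)=\CH(t)^{-ar}\int_{M_{d,r}}\tilde f\Big(k\tbinom tw\Big)\,dw,
\qquad k\in K,
\end{equation}
where $\tilde f=f\CH^{ar'}$ on $X$ and $\tilde f=0$ elsewhere. By the decomposition
$G=K\exp(\fs^\perp)H$, the map $(k,t)\mapsto ky_t$ is a proper submersion onto $Y$.
Define the $G$-stable space
\[
\cL=L^1(X,\CH^{-am}d\mu)=\{f:\tilde f\in L^1(dx)\},
\]
and put $p_0=(an-2)/(ar'-2)$, with $p_0=\infty$ if $ar'=2$.

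\begin{lemma}\label{Lp}
We have $\cL\subset\cD$, with equality if $r'\ge2r$. If $1\le p<p_0$, then
$L^p(X)\subset\cL$. If $p\ge p_0$, there is a non-negative $f\in L^p(X)$ with
$\cR f\equiv\infty$.
\end{lemma}

\begin{proof}
For $0<\tau<1$, \eqref{klein} gives
\[
\int_K\int_{\|t\|<\tau}\CH(t)^{ar}\,\cR|f|(ky_t)\,dt\,dk
=\int_X|\tilde f(x)|P_\tau(x)\,dx .
\]
Here $P_\tau(x)\le1$ is the measure of the set of $k$ for which the first $m$
rows of $k^{-1}x$ have operator norm less than $\tau$. Hence $\cL\subset\cD$. If
$d\ge r$, every $K$-orbit in $M_{q,r}$ contains a matrix whose first $m$ rows
vanish. Then $P_\tau$ is positive and lower semicontinuous on the compact set
$\bar X$, so it is bounded below and $\cD=\cL$.

Let $0<u_1\le\dots\le u_r\le1$ be the eigenvalues of $1-x^*x$, so that
$\CH^{-2}=\prod u_j$. In these variables $dx$ has the density
\[
\text{const}\cdot\prod_j(1-u_j)^{\frac a2(q-r+1)-1}\prod_{i<j}(u_j-u_i)^a
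\le\text{const}\cdot\prod_{j\ge2}u_j^a .
\]
So $\CH^\gamma$ is $dx$-integrable for $\gamma<2$, and so is
$\CH^2(1+\log\CH)^{-p}$ for $p>1$. The first fact gives
$\CH^{-am}\in L^{p'}(d\mu)$ when $amp'>an-2$, that is, when $p<p_0$. H\"older's
inequality then gives $L^p\subset\cL$.

By the second fact the bounded function $f=\CH^{2-ar'}(1+\log\CH)^{-1}$ is in
$L^p(X)$ for all $p\ge p_0$. For each $g$, $\cR f(gy_0)$ is at least a positive
multiple of $\int_{y_0}\CH^2(1+\log\CH)^{-1}dw$. This integral diverges, because
$\CH^{-2}$ is at most a constant times the Euclidean distance to the boundary of
$y_0$.
\end{proof}

\subsection{G\aa{}rding--Gindikin distributions}
Let $\Omega$ be the cone of positive definite Hermitian $r\times r$ matrices. We
recall the following from \cite[Chapter VII]{FK}. There is an entire family of
tempered distributions $R_\alpha$, supported in $\bar\Omega$, with Laplace transforms
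$\Delta(\xi)^{-\alpha}$. They satisfy $R_\alpha*R_\beta=R_{\alpha+\beta}$, and $R_0$ is the
Dirac measure. For $\operatorname{Re}\alpha>\frac a2(r-1)$,
\[
R_\alpha=\frac{\Delta(s)^{\alpha-\frac a2(r-1)-1}}{\Gamma_\Omega(\alpha)}\,ds
\ \text{ on }\Omega,\qquad
\Gamma_\Omega(\alpha)=\text{const}\cdot\prod_{j=1}^r\Gamma\big(\alpha-\tfrac a2(j-1)\big).
\]
Comparing Laplace transforms shows that for every integer $e\ge1$, also for
$e<r$,
\begin{equation}\label{wishart}
\int_{M_{e,r}}F(w^*w)\,dw=\pi^{aer/2}\langle R_{ae/2},F\rangle .
\end{equation}

If $F$ is a distribution on the open cone $\Omega$ with bounded support, define
\[
\langle I^\alpha F,\chi\rangle=\langle F,R_\alpha*\chi\rangle,\qquad
\chi\in C_0^\infty(\Omega).
\]
This makes sense because $\operatorname{supp}\chi+\bar\Omega$ meets every closed ball
in a compact subset of $\Omega$. The distribution $I^\alpha F$ again has bounded
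support, and $I^\alpha I^\beta=I^{\alpha+\beta}$, $I^0=\mathrm{id}$,
$I^{-1}=\Delta(-\partial)$.

\subsection{Two-sided inverse of $\cR^t\cR$}
Use coordinates on $\fa$ in which $\exp(t_1,\dots,t_r)\cdot o$ has the singular
values $|\tanh t_j|$. The first coordinate of $\rho$ is then $\rho_1=\frac a2n-1$.
Let $\cM_\delta\in\bD(X)$ have the symbol
$\prod_{j=1}^r(\lambda_j^2-(\delta+\rho_1)^2)$. The symbol is even, so $\cM_\delta$
equals its transpose. Zhang's Bernstein--Sato formula \cite[Theorem 3.1]{Z1}
states that for $\delta\in\bC$, on the set where $\SH\ne0$,
\begin{equation}\label{BS}
\cM_\delta\SH^\delta=\prod_{j=1}^r\big(\delta+a(j-1)\big)
\big(\delta-2+aq-a(j-1)\big)\,\SH^{\delta-2}.
\end{equation}

\begin{theorem}\label{even}
Suppose that $r+r'\le n$ and that $l=\frac a2(r'-r)$ is an integer. Put
\[
\cM=\prod_{i=0}^{l-1}\cM_{-am-2i},\qquad
c=(-2\pi)^{rl}\prod_{i=0}^{l-1}\prod_{j=1}^r\big(a(m-j+1)+2i\big)\ne0 .
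\]
Then $\cR^t\cR\cM f=cf$ for $f\in C_0^\infty(X)$, and in the sense of distributions
\[
\cM\,\cR^t\cR f=cf\qquad\text{for every }f\in\cD .
\]
In particular this holds for $f\in L^p(X)$, $1\le p<p_0$.
\end{theorem}

\begin{proof}
Let $f\in C_0^\infty(X)$. The $K$-invariant polynomials on $M_{q,r}$ are polynomials
in $x^*x$. By Schwarz's theorem on smooth invariants \cite{Sch},
$\int_Kf(kx)\,dk=F(x^*x)$ for a smooth function $F$, which we may take to have
compact support in $\{s<1\}$. The function
\[
\zeta_\alpha(f)=\big\langle R_\alpha,\ \Delta(1-s)^{-\alpha-\frac a2r}F(s)\big\rangle
\]
is entire in $\alpha$. For large $\operatorname{Re}\alpha$, formula \eqref{wishart} with
$e=q$ gives
\[
\zeta_\alpha(f)=\frac{\pi^{-aqr/2}\,\Gamma_\Omega(aq/2)}{\Gamma_\Omega(\alpha)}
\int_X\SH^{2\alpha-aq}f\,d\mu .
\]
In particular $\zeta_\alpha(f)$ does not depend on the choice of $F$.

Put $\delta=2\alpha-aq$. For large $\operatorname{Re}\alpha$ the function $\SH^\delta$ is of
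class $C^{2r}$, so we may integrate by parts and use \eqref{BS}. The second
factors in \eqref{BS} have the product
$2^r\Gamma_\Omega(\alpha)/\Gamma_\Omega(\alpha-1)$. Hence
\[
\zeta_\alpha(\cM_{2\alpha-aq}f)
=2^r\prod_{j=1}^r\big(2\alpha-aq+a(j-1)\big)\,\zeta_{\alpha-1}(f).
\]
Both sides are entire, so this holds for all $\alpha$. We use it for
$\alpha=l,l-1,\dots,1$, noting that $2l-aq=-am$.

We have $\zeta_0(f)=f(o)$. Also $Tf(o)=\pi^{rl}\zeta_l(f)$, by \eqref{klein} with $t=0$
and \eqref{wishart} with $e=d$; this step does not need $d\ge r$. Therefore
$T\cM f(o)=cf(o)$, and $T\cM f=cf$ by invariance. Finally, for $f\in\cD$ and
$\chi\in C_0^\infty(X)$, Lemma \ref{comm} gives
\[
\int_X(Tf)\,\cM\chi=\int_Xf\,T\cM\chi=c\int_Xf\chi .\qedhere
\]
\end{proof}

\subsection{Inversion without the parity condition}
For $0<s<1$ choose $t\in M_{m,r}$ with $t^*t=s$, which is possible since $m\ge r$.
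For $x=g\cdot o$ put
\begin{align*}
M_sf(x)&=\int_Kf\Big(gk\tbinom t0\Big)\,dk,\\
\Phi_x(s)&=\Delta(1-s)^{-ar/2}\int_K\cR f(gky_t)\,dk,
\end{align*}
and let $\Phi_x=0$ on the rest of $\Omega$. Neither expression depends on the choice
of $g$ or $t$. As $s\to0$, $M_sf\to f$ in $L^1_{\rm loc}(X)$, and pointwise if $f$ is
continuous. So it is enough to recover the mean values $M_sf$.

\begin{theorem}\label{odd}
Suppose that $r+r'\le n$.

(i) Let $f\in\cL$, for instance $f\in L^p(X)$ with $1\le p<p_0$. For every $x\in X$ and
almost every $s$ with $0<s<1$,
\[
M_sf(x)=\pi^{-adr/2}\,\Delta(1-s)^{ar'/2}\,(I^{-ad/2}\Phi_x)(s).
\]
If $ad$ is odd, that is, if $\bK=\bR$ and $r'-r$ is odd, then
\[
(I^{-d/2}\Phi_x)(s)=\pi^{-r/2}\,\Delta(-\partial)^{(d+1)/2}
\int_{M_{1,r}}\Phi_x(s+v^*v)\,dv .
\]

(ii) If $ad$ is odd, there is $f\in C_0^\infty(X)$ with $f(o)\ne0$ such that
$\cR f(y)=0$ for all $y$ meeting a certain neighborhood of $o$. In particular no
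differential operator on $X$ is a left or right inverse of $\cR^t\cR$ on
$C_0^\infty(X)$.
\end{theorem}

\begin{proof}
(i) Since $\cL$ is $G$-stable we may assume $x=o$. Put
$F(s)=\Delta(1-s)^{-ar'/2}M_sf(o)$ for $0<s<1$, and $F=0$ on the rest of $\Omega$. The
$K$-average of $\tilde f$ is $z\mapsto F(z^*z)$, and it is integrable. The measure
$R_{aq/2}$ has a positive continuous density on $\Omega$. So \eqref{wishart} shows
that $F\in L^1_{\rm loc}(\Omega)$, also near the points where $1-s$ is singular. By
\eqref{klein} and \eqref{wishart},
\[
\Phi_o(s)=\int_{M_{d,r}}F(s+w^*w)\,dw=\pi^{adr/2}\,(I^{ad/2}F)(s)
\]
almost everywhere on $\Omega$. Applying $I^{-ad/2}$ gives the first formula. The second
follows from $I^{-d/2}=I^{-(d+1)/2}I^{1/2}$ and \eqref{wishart} with $e=1$.

(ii) Here $a=1$ and $d$ is odd. Since $\Delta(\xi)^{d/2}$ is not a polynomial, $R_{-d/2}$
is not supported at the origin. It is homogeneous and $O(r)$-invariant. So there
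is an $O(r)$-invariant test function $\Phi$, with compact support in
$\{s<1\}\setminus\{0\}$, such that $\langle R_{-d/2},\Phi\rangle\ne0$.

The function $F(s)=\langle R_{-d/2},\Phi(s+\cdot)\rangle$ is smooth, $O(r)$-invariant and
supported in $\{s\le\tau\}$ for some scalar $\tau<1$. Thus
$f(x)=\CH(x)^{-r'}F(x^*x)$ is in $C_0^\infty(X)^K$, and $f(o)\ne0$. By \eqref{klein},
\eqref{wishart} and $R_{d/2}*R_{-d/2}=R_0$,
\[
\cR f(ky_t)=\pi^{dr/2}\CH(t)^{-r}\,\Phi(t^*t).
\]
This vanishes for small $t$, hence for all $y$ passing close to $o$. So $Tf=0$ near
$o$, which excludes a differential left inverse. The transpose of a right inverse
would be a left inverse, by Lemma \ref{comm}.
\end{proof}

If $r+r'>n$, then $T$ is not injective, and the same transposition argument
applies. Altogether, for matrix domains $\cR^t\cR$ has a differential inverse on
one side, or on both, if and only if $r+r'\le n$ and $a(r'-r)$ is even.

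We close with the questions that these results leave open.

\begin{remark}\label{open}
For general $y_0$ satisfying \eqref{C} we have not proved that $\cR$ is injective
on $\cD\cap L^p(X)$ when $p>2$. Such spaces can contain spherical functions, so one
would have to exclude $\cR\varphi_\lambda=0$ for each admissible $\lambda$, whereas
Theorem \ref{main} only needs $\sigma\not\equiv0$. For matrix domains Theorems
\ref{even} and \ref{odd} cover every space $L^p(X)$ on which $\cR$ exists.
\end{remark}

\begin{remark}
For matrix domains our formulas hold on all of $\cD$, except when $\bK=\bR$, $r'-r$
is odd and $r'<2r$. In that case Theorem \ref{odd} covers $\cL$, and we do not know
whether $\cR$ is injective on the larger space $\cD$.
\end{remark}

\end{document}
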